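\documentclass[10pt]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\lk{\operatorname{lk}}
\def\rot{\operatorname{rot}}
\def\Mod{\operatorname{Mod}}
\def\GL{\operatorname{GL}}
\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\case#1#2{\medskip\noindent\textbf{#1.\ \ #2}\hskip 1em\ignorespaces}

\begin{document}

\title[Centralizers of periodic elements]
{Conjugacy classes in centralizers of periodic elements\\
of Artin groups and complex braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
E.-K.~Lee and S.-J.~Lee proved that the inclusion of the centralizer
of a periodic braid into the classical braid group is injective on conjugacy classes.
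We extend this to the braid groups of all irreducible complex reflection groups,
and in particular to Artin groups of finite type, with three cases left open.
In these cases the periodic element has order two modulo the center
in type $\mathbf E_6$ or $\mathbf E_8$, or order three in type $G_{33}$.

As part of the proof, we show that roots are unique up to conjugacy
in the braid groups $B(e,e,n)$, which include the Artin groups of type $\mathbf D_n$.
We also show that the injectivity fails for simultaneous conjugacy of pairs.

\medskip\noindent
\emph{Key words:} Artin group, complex braid group, periodic element, conjugacy class, root\\
\emph{MSC:} 20F36, 20F55, 57K20
\end{abstract}

\maketitle

\section{Introduction}

Let $W\subset\GL(V)$ be a finite irreducible complex reflection group.
Write $V^{\rm reg}$ for the complement of its mirrors and put $X=X(W)=V^{\rm reg}/W$.
The \emph{braid group} of $W$ is $B(W)=\pi_1(X)$.
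When $W$ is a Coxeter group, this is the Artin group $A(W)$ of finite type.
By the Shephard--Todd classification, $W$ is either a group $G(m,e,n)$ with $e\mid m$,
whose braid group we denote by $B(m,e,n)$,
or one of the exceptional groups $G_4,\ldots,G_{37}$.
The group $B(1,1,n)$ is the classical braid group $B_n$,
while $B(2,1,n)=A(\mathbf B_n)$ and $B(2,2,n)=A(\mathbf D_n)$.

\begin{definition}
An element $\omega\in B(W)$ is \emph{periodic} if it has finite order modulo the center.
We denote this order by $r(\omega)$, and the centralizer of $\omega$ by $Z(\omega)$.
A subgroup $H$ of a group $G$ is \emph{conjugacy stable}
if elements of $H$ that are conjugate in $G$ are conjugate in $H$.
A group has \emph{unique roots up to conjugacy}
if $\alpha^k=\beta^k$ with $k\ne0$ implies that $\alpha$ and $\beta$ are conjugate.
\end{definition}

By work of D.~Bessis~\cite{Bes15} and O.~Garnier~\cite{Gar23},
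the centralizer of a periodic element is again a complex braid group.
Our starting point is the following theorem.

\begin{theorem}[E.-K.~Lee and S.-J.~Lee~\cite{LL08}]\label{thm:LL}
If $\omega\in B_n$ is periodic, then $Z(\omega)$ is conjugacy stable in $B_n$.
\end{theorem}

They also deduce the corresponding statement in $A(\mathbf B_n)$.
Later work on conjugacy stability has concentrated on parabolic subgroups.
These are stable in $B_n$ by J.~Gonz\'alez-Meneses~\cite{Gon14},
but M.~Calvez, B.~Cisneros de la Cruz and M.~Cumplido~\cite{CCC20}
showed that they need not be stable in other finite types (see also~\cite{Cum22}).
We know of no earlier extension of Theorem~\ref{thm:LL}
to type $\mathbf D$ or to the exceptional Coxeter types.
Our main theorem provides one.

\begin{theorem}\label{thm:main}
Let $W$ be an irreducible complex reflection group, and let $\omega\in B(W)$ be periodic.
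Suppose that $(W,r(\omega))$ is not $(\mathbf E_6,2)$, $(\mathbf E_8,2)$ or $(G_{33},3)$.
Then $Z(\omega)$ is conjugacy stable in $B(W)$.
\end{theorem}

\begin{corollary}
In the Artin groups of types $\mathbf A_n$, $\mathbf B_n$, $\mathbf D_n$, $\mathbf E_7$,
$\mathbf F_4$, $\mathbf H_3$, $\mathbf H_4$ and $\mathbf I_2(m)$,
the centralizer of every periodic element is conjugacy stable.
In types $\mathbf E_6$ and $\mathbf E_8$, this holds whenever $r(\omega)\ne2$.
\end{corollary}

For instance, the resulting monomorphisms
$A(\mathbf B_{n-1})\to A(\mathbf D_n)$ for odd $n$,
$A(\mathbf A_3)\to A(\mathbf E_6)$, $A(\mathbf B_3)\to A(\mathbf E_7)$ and
$A(\mathbf A_4)\to A(\mathbf E_8)$ are injective on conjugacy classes.

For the exceptional groups, we compare conjugacy classes
through the monodromy of plane curve singularities.
For the infinite series, we reduce Theorem~\ref{thm:main}
to the uniqueness of roots up to conjugacy.
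That uniqueness is known for $B_n$ by Gonz\'alez-Meneses~\cite{Gon03},
for $A(\mathbf B_n)$ by Lee and Lee~\cite{LL07},
for $B(m,e,n)$ with $m>e$ by R.~Corran, Lee and Lee~\cite{CLL15},
and in rank two by Garnier~\cite{Gar24}.
We settle the remaining part of the infinite series.

\begin{theorem}\label{thm:roots}
For $e\ge2$ and $n\ge3$, the group $B(e,e,n)$ has unique roots up to conjugacy.
In particular, so does $A(\mathbf D_n)$.
\end{theorem}

One cannot replace elements by pairs of elements in Theorem~\ref{thm:main},
even for classical braids.

\begin{theorem}\label{thm:pairs}
Let $\omega\in B_6$ be the half twist.
There are two pairs of elements of $Z(\omega)$ that are simultaneously conjugate
in $B_6$ but not in $Z(\omega)$.
\end{theorem}

The three cases excluded from Theorem~\ref{thm:main} are not decided here,
and we know no counterexample in them.
In the first two, we cannot control the kernel of the monodromy on $Z(\omega)$.
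For $G_{33}$, we have no suitable family of curves.

\section{Preliminaries}

This section collects the results we quote,
together with two elementary lemmas about roots.

\subsection{Periodic elements}

The group $\CC^*$ acts on $V/W$, with the degrees of $W$ as weights.
Let $X^d\subset X$ be the fixed set of the $d$-th roots of unity,
and let $\tau\in B(W)$ be the loop $t\mapsto e^{2\pi it}v$.
The group $B(W)$ is torsion free~\cite{Bes15}.
Its center is generated by an element $z$ with $z^{c}=\tau$,
where $c$ is the greatest common divisor of the degrees~\cite{DMM11}.
The winding number of the discriminant defines a homomorphism
$\ell:B(W)\to\ZZ$ with $\ell(\tau)>0$.

If $X^d\ne\emptyset$, Springer's theory gives $X^d=X(W_d)$.
Here $W_d$ is an irreducible reflection group on an eigenspace $E\subset V$.
Its degrees are those of $W$ divisible by $d$,
and its mirrors are the intersections of $E$ with those of $W$.
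Moreover, $X^d\neq\emptyset$ if and only if $d$ divides
as many degrees as codegrees~\cite[Chapter 11]{LT09}.

\begin{theorem}[\cite{Bes15,Gar23}]\label{thm:cent}
The element $\tau$ has a $d$-th root if and only if $X^d\ne\emptyset$,
and its $d$-th roots are all conjugate.
The natural map $\pi_1(X^d)\to B(W)$ is an isomorphism onto the centralizer of one of them.
\end{theorem}

If $\omega$ is periodic, then $\langle\omega,z\rangle$ is infinite cyclic.
It has a generator $\rho$ with $\rho^{r(\omega)}=z$, and $Z(\omega)=Z(\rho)$.
Hence, up to conjugacy,
\begin{equation}\label{eq:cent}
Z(\omega)=\pi_1(X^d),\qquad d=c\cdot r(\omega).
\end{equation}

\subsection{Uniqueness of roots up to conjugacy}

Let $B_{n+1,1}\subset B_{n+1}$ consist of the braids whose first strand is pure.
Let $\lk:B_{n+1,1}\to\ZZ$ be the total linking number of that strand,
and let $\nu:B_{n+1,1}\to B_n$ delete it.

\begin{theorem}[\cite{LL07}]\label{thm:LLroots}
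Let $\alpha,\beta\in B_{n+1,1}$ satisfy $\alpha^k=\beta^k$ with $k\ne0$.
Then $\beta=\gamma\alpha\gamma^{-1}$ for some $\gamma\in B_{n+1,1}$ with $\lk(\gamma)=0$.
If $\alpha$ and $\beta$ are pure braids, then $\alpha=\beta$.
\end{theorem}

For $W=G(m,e,n)$ with $m\ge2$, put $p(x)=\prod_i(x-v_i^m)$,
and let $y$ be a suitable constant multiple of $(v_1\cdots v_n)^{m/e}$. Then
\begin{equation}\label{eq:X}
X=\{(p,y)\mid p\text{ is monic and squarefree of degree }n,\ y^e=p(0)\},
\end{equation}
with the additional condition $y\ne0$ when $m>e$.
Thus for $m>e$ the braid group is
$$
B^{(e)}_{n+1}=\{\alpha\in B_{n+1,1}\mid \lk(\alpha)\equiv0\bmod e\}.
$$
As observed in~\cite{CLL15}, it has unique roots up to conjugacy
by Theorem~\ref{thm:LLroots}.
Filling in the divisor $y=0$ gives $B(e,e,n)=B^{(e)}_{n+1}/N$,
where $N$ is the normal closure of $\sigma_1^{2e}$ in $B_{n+1,1}$~\cite{BMR98}.

In a group with unique roots up to conjugacy,
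two elements are conjugate as soon as their $k$-th powers are.
Following~\cite{LL08}, we use this to replace elements by powers.

\begin{lemma}\label{lem:reduce}
Let $\omega$ be an element of a group $G$, with $\omega^k$ central for some $k\ge1$.
Suppose that $G$ and $Z(\omega)$ have unique roots up to conjugacy,
and that every element of $G$ has a positive power $\alpha$ with $Z(\alpha^k)=Z(\alpha)$.
Then $Z(\omega)$ is conjugacy stable in $G$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\beta=\gamma\alpha\gamma^{-1}$ lie in $Z(\omega)$.
Passing to powers, we may assume $Z(\alpha^k)=Z(\alpha)$.
The element $\omega'=\gamma^{-1}\omega\gamma$ commutes with $\alpha$,
and $\omega'^k=\omega^k$.
Hence $(\alpha\omega)^k=(\alpha\omega')^k$,
so $\chi\alpha\omega\chi^{-1}=\alpha\omega'$ for some $\chi\in G$.
Taking $k$-th powers shows that $\chi$ commutes with $\alpha^k$, hence with $\alpha$.
Therefore $\chi\omega\chi^{-1}=\omega'$.
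Now $\gamma\chi$ lies in $Z(\omega)$ and conjugates $\alpha$ to $\beta$.
\end{proof}

\begin{lemma}\label{lem:length}
Suppose that $Z=\pi_1(X^d)$ has unique roots up to conjugacy,
and let $\alpha,\beta\in Z$ be conjugate in $B(W)$.
If $\alpha^k$ and $\beta^k$ are conjugate in $Z$ modulo its center for some $k\ge1$,
then $\alpha$ and $\beta$ are conjugate in $Z$.
\end{lemma}

\begin{proof}
The center of $Z$ is infinite cyclic and contains $\tau$, so $\ell$ is injective on it.
Since $\ell(\alpha)=\ell(\beta)$, the elements $\alpha^k$ and $\beta^k$ are conjugate in $Z$.
\end{proof}

\subsection{Canonical reduction systems}\label{sec:NT}

We use Nielsen--Thurston theory as in~\cite{FM12,Iva92}.
The \emph{pieces} of a mapping class $f$ are the components of the complement
of its canonical reduction system, viewed as punctured surfaces.
Call $f$ \emph{normalized} if it fixes every reduction curve and its two sides,
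and is on each piece either the identity or a pseudo-Anosov map fixing all prongs.
Every class has a normalized power.

A normalized class has a \emph{twist number} along each reduction curve.
This is the difference between its translation numbers on the two boundary lines
of the universal cover of an annulus around the curve.
We need the following standard facts.
\begin{itemize}
\item[(i)]
A normalized class is determined by its reduction system,
its restrictions to the pieces and its twist numbers.
Twist numbers are invariant under conjugation,
and are divided by the degree along the curve when one passes to a finite cover.
\item[(ii)]
Among reduction systems with identity and pseudo-Anosov pieces,
the canonical one is characterized by having nonzero twist between any two
adjacent identity pieces.
\item[(iii)]
A class conjugating one pseudo-Anosov map to another
has a representative that is affine for their flat structures.
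The orientation-preserving homeomorphisms preserving both measured foliations
of a pseudo-Anosov map form a finite group.
In this group, the stabilizer of a puncture is cyclic and acts freely on its prongs.
\end{itemize}

\subsection{Simple curve singularities}\label{sec:sing}

For $W=\mathbf E_6,\mathbf E_7,\mathbf E_8$, consider the affine curves
$F_0+\sum t_i\varphi_i=0$ given by the following table.
The weight of $t_i$ is chosen to make the equation homogeneous.
$$
\begin{array}{c|c|c|l}
W&F_0&\text{weights of }x,y&\text{monomials }\varphi_i\\\hline
\mathbf E_6&y^3+x^4&3,\ 4&x^ay^b\quad(a\le2,\ b\le1)\\
\mathbf E_7&y^3+x^3y&4,\ 6&1,\ x,\ y,\ x^2,\ xy,\ y^2,\ xy^2\\
\mathbf E_8&y^3+x^5&6,\ 10&x^ay^b\quad(a\le3,\ b\le1)
\end{array}
$$
The parameter space is $\CC^*$-equivariantly isomorphic to $V/W$.
The singularities of the curve over $v\in V$ have the types of the
irreducible factors of the stabilizer of $v$~\cite{Arn72,Slo80}.
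In particular, $X$ parametrizes the smooth curves.
They form a fiber bundle with fiber a punctured surface $S$.
The image of its monodromy $B(W)\to\Mod(S)$ is generated by Dehn twists,
so it fixes each puncture.
We do not need this homomorphism to be injective.

\section{Proof of Theorem~\ref{thm:pairs}}

For $a,b\in B_3$, let $a\oplus b\in B_6$ be their juxtaposition.
Let $\sigma\in B_6$ be the positive crossing of the two bands of three strands,
and let $\Delta$ be the half twist of $B_3$. Then
$$
\sigma(a\oplus b)=(b\oplus a)\sigma,\qquad \omega=\sigma(\Delta\oplus\Delta).
$$
The braid $\phi=\sigma_1\sigma_2^{-1}\in B_3$ is pseudo-Anosov,
and $\Delta\phi\Delta^{-1}=\phi^{-1}$.
Its image in $\operatorname{PSL}_2(\ZZ)$ has trace $3$ and is not a proper power.
Hence its centralizer in $B_3$ is $\langle\phi,\Delta^2\rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Put $\theta=\phi\oplus\phi^{-1}$.
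Both $\theta$ and $\sigma$ commute with $\omega$,
and $\phi\oplus1$ conjugates $(\theta,\sigma)$ to $(\theta,\theta\sigma)$.

Suppose that some $\gamma\in Z(\omega)$ does the same.
Since $\gamma$ preserves the canonical reduction system of $\theta$,
it has the form $(a\oplus b)\sigma^j$.
Multiplying by a power of $\omega$, we may assume $j=0$.
Commutation with $\theta$ gives $a=\phi^i\Delta^{2l}$,
and commutation with $\omega$ gives $b=\Delta a\Delta^{-1}=\phi^{-i}\Delta^{2l}$.
Then
$$
\gamma\sigma\gamma^{-1}=(ab^{-1}\oplus ba^{-1})\sigma=\theta^{2i}\sigma\ne\theta\sigma,
$$
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:roots}}

Fix $e\ge2$ and $n\ge3$.
Put $\hat G=B_{n+1,1}/N$ and $G=B(e,e,n)\subset\hat G$.
Given two roots of an element of $G$, we will either lift them to roots
of a single element of $B_{n+1,1}$, or move them into a subgroup isomorphic to $B_{n,1}$.

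\subsection{The action at infinity}

We use the orbifold viewpoint of D.~Allcock~\cite{All02}.
Let $D$ be a closed disk with $n$ cone points of order $e$,
and let $D_n$ be the complement of these points.
The kernel of $\nu$ is the free group $F_n=\pi_1(D_n)$,
and $O=F_n/N$ is the orbifold fundamental group of $D$.
Let $\tilde D$ be the orbifold universal cover.
The points of $\tilde D$ above cone points are also called cone points;
their complement has fundamental group $N$.

An element of $B_{n+1,1}$ is an $n$-braid together with a lift
to the universal cover of $D_n$, up to isotopy.
Likewise, an element of $\hat G$ is an $n$-braid with a lift to $\tilde D$.
We keep the notation $\nu:\hat G\to B_n$.
The $e$ deck transformations fixing a given cone point
take each value of $\lk$ modulo $e$ exactly once.

Let $\partial O$ be the Gromov boundary of the virtually free group $O$.
Identifying the two ends of each boundary line of $\tilde D$
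turns $\partial O$ into a circle, on which $\hat G$ acts preserving orientation.
Write $\rot(\alpha)\in\RR/\ZZ$ for the rotation number of $\alpha$.

\begin{lemma}\label{lem:rot}
Let $\alpha,\beta\in G$.
\begin{itemize}
\item[(i)] If $\alpha^k=\beta^k$ with $k\neq0$, then $\rot(\alpha)=\rot(\beta)$.
\item[(ii)] The element $\alpha$ has at least two periodic points in $\partial O$.
If $\rot(\alpha)=0$, all its periodic points are fixed.
\end{itemize}
\end{lemma}

\begin{proof}
(i) To a point $(p,y)$ of~\eqref{eq:X} associate the smooth curve $Y^e=p(x)$
with the base point $(0,y)$.
The circles at infinity of the based universal covers of these curves
form a flat circle bundle over $X$, whose holonomy is the above action of $G$.
Hyperbolic geodesic rays identify this bundle with the bundle
of tangent directions at the base points.
The tangent vector $(ey^{e-1},p'(0))$ never vanishes, so the bundle has a section.
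Hence the action of $G$ lifts to $\RR$.
For this action $\alpha$ and $\beta$ have equal translation numbers,
because $\alpha^k$ and $\beta^k$ do.

(ii) The element $\alpha$ acts on the free group $O\cap G$, which has finite index in $O$.
By G.~Levitt and M.~Lustig~\cite{LeLu00}, an automorphism of a nonabelian free group
of finite rank has at least two periodic points in the boundary.
For an orientation-preserving circle homeomorphism with rotation number zero,
periodic points are fixed.
Finally, $\alpha$ cannot exchange the two ends of a boundary line.
\end{proof}

\begin{proposition}\label{prop:section}
Let $\xi\ne\eta$ be points of $\partial O$,
and let $\Gamma\subset\hat G$ be the subgroup fixing both.
Then $B_{n+1,1}\to\hat G$ has a homomorphic section over $\Gamma$.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the Teichm\"uller space of hyperbolic metrics on $D$
with geodesic boundary and angle $\pi$ at every cone point, whatever the value of $e$.
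It is nonempty and contractible since $n\ge3$.
For $h\in\mathcal T$, the induced metric on $\tilde D$ has cone angles $e\pi\ge2\pi$,
so it is CAT$(-1)$.
Let $L_h$ be the geodesic from $\xi$ to $\eta$.

\begin{claim}
The set of cone points on $L_h$ does not depend on $h$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $H_h\subset\mathbb H^2$ be the universal cover of $D$
regarded as an orbifold with cone points of order two.
A complete geodesic of $H_h$ contains a cone point $q$
if and only if the half turn $u_q$ exchanges its ends.
For given ends, this condition is independent of $h$.

Cut $L_h$ at its cone points.
Project each resulting segment to $D$ and lift it to $H_h$.
Now vary $h$, keeping the endpoints of the lifted segments,
which are cone points or ideal points.
The complete geodesic extending such a segment has ends independent of $h$.
Indeed, it is the axis of $u_qu_{q'}$ for a segment joining cone points $q$ and $q'$,
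and it joins $u_q\zeta$ to $\zeta$ for a ray from $q$ to an ideal point $\zeta$.
Hence the set of cone points on it is constant, and so is their order, by continuity.
No segment therefore meets a new cone point,
and the motion of the segments transfers to $\tilde D$.

Lift two consecutive segments so that they share their common endpoint in $H_h$.
The angle between them in $\tilde D$ is a multiple of $\pi$ exactly when
their complete extensions in $H_h$ coincide.
This too is independent of $h$.
So at every cone point both angles remain at least $\pi$,
and the moving path remains a geodesic of $\tilde D$.
It stays at bounded distance from its initial position, so it joins $\xi$ to $\eta$.
\end{proof}

The surfaces $\tilde D$ with the cone points removed form a bundle
$\mathcal E\to\mathcal T$ with fundamental group $N$.
The group $\hat G$ acts on $\mathcal E$ by fiberwise isometries,
and $B_{n+1,1}$ acts compatibly on the universal cover of $\mathcal E$.
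Choose a continuous invariant function $\varepsilon(h)>0$
such that the $\varepsilon(h)$-disks about the cone points are embedded and disjoint.
Near each cone point of $L_h$, replace $L_h$ by the arc of
the $\varepsilon(h)$-circle on its left.

By the claim, the resulting lines vary continuously with $h$.
Their union is a simply connected $\Gamma$-invariant subset of $\mathcal E$.
Fix one lift of this subset to the universal cover.
Each element of $\Gamma$ has exactly one preimage in $B_{n+1,1}$ preserving this lift.
These preimages define the section.
\end{proof}

\begin{corollary}\label{cor:power}
Every element of $G$ has a positive power $\alpha$ such that
$Z(\alpha^k)=Z(\alpha)$ for all $k\ge1$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:rot}(ii), we can choose the power so that
$\rot(\alpha)=0$ and $\nu(\alpha)$ is pure.
Let $\gamma\in Z(\alpha^k)$ and $\beta=\gamma\alpha\gamma^{-1}$.
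Then $\alpha^k=\beta^k$, so $\alpha$ and $\beta$ have two common fixed points
in $\partial O$.
By Proposition~\ref{prop:section}, they lift to pure braids with equal $k$-th powers.
Theorem~\ref{thm:LLroots} gives $\alpha=\beta$.
\end{proof}

\subsection{Conjugacy of roots}

\begin{proof}[Proof of Theorem~\ref{thm:roots}]
Let $f=\alpha^k=\beta^k$.
By Lemma~\ref{lem:rot}, $\rot(\alpha)=\rot(\beta)$.
If this number is zero, $\alpha$ and $\beta$ have two common fixed points in $\partial O$.
They then have lifts to $B_{n+1,1}$ with equal $k$-th powers.
Theorem~\ref{thm:LLroots} gives a conjugator with linking number zero,
and its image lies in $G$.

Assume now that the rotation number is nonzero.
We may replace $k$ by a multiple, so let $\nu(f)$ be normalized.
The lifts of its reduction curves cut $\tilde D$ into \emph{lifted pieces}.
These are the vertices of a tree $T$ on which $\alpha$ and $\beta$ act without inversions.
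Here we include the cone points in the pieces,
so a lifted piece is the orbifold universal cover of a piece.
Every piece is a hyperbolic orbifold, except for a disk with two cone points when $e=2$.
The lifts of such a disk are strips.

The element $\alpha$ fixes no edge of $T$, since it would fix the ends of
the corresponding line.
Nor does it translate along an axis of $T$, since it would map a closed interval
of the circle into itself.
Thus $\alpha$ fixes a unique vertex $\tilde U_\alpha$, lying over a piece $U_\alpha$.
Represent $\nu(\alpha)$ on $U_\alpha$ by a periodic or pseudo-Anosov map,
and let $a$ be its lift to $\tilde U_\alpha$ determined by $\alpha$.

The map $a$ has a fixed point $x_\alpha$.
Indeed, if $U_\alpha$ is hyperbolic, the circle at infinity of $\tilde U_\alpha$
is a monotone equivariant quotient of that of $\tilde D$.
So $a$ has no fixed point on it, and Brouwer's theorem gives an interior one.
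If $\tilde U_\alpha$ is a strip, then $a$ exchanges its sides and is a half turn.

Define $\tilde U_\beta$, $b$ and $x_\beta$ in the same way.
A lift of a periodic map that has a fixed point has finite order.
Enlarging $k$, we may assume that $f$ acts trivially on $\tilde U_\alpha$
if $U_\alpha$ is an identity piece, and likewise for $\beta$.

\begin{claim}
We have $\tilde U_\alpha=\tilde U_\beta$.
If this piece is pseudo-Anosov, then $x_\alpha=x_\beta$.
\end{claim}

\begin{proof}[Proof of Claim]
The flat completion of a lifted pseudo-Anosov piece is CAT$(0)$,
since all its cone angles are at least $2\pi$.
Its added points correspond to its boundary lines.
A lift of the pseudo-Anosov map fixes at most one point of the completion.
Otherwise it would preserve the geodesic between two fixed points,
while expanding one transverse measure of this geodesic and contracting the other.

Suppose that $\tilde U_\alpha\ne\tilde U_\beta$,
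and let $v_0,\ldots,v_s$ be the path between them in $T$.
Then $f$ preserves two boundary lines of every $v_i$.
For $v_0$, take the first edge and its image under $\alpha$; for $v_s$, use $\beta$.
So no $v_i$ is pseudo-Anosov, and $f$ acts on each by a deck transformation.
This transformation is trivial unless $v_i$ is a strip with $0<i<s$.

If it is trivial on $v_1$, the twist along the first edge is zero.
Otherwise $v_1$ is a strip, $v_2$ is not, and $f$ is trivial on $v_0$ and $v_2$.
Then the twists along the two sides of $v_1$ sum to zero.
They are equal, since both sides cover the same curve.
In either case we contradict \S\ref{sec:NT}(ii).

If the common piece is pseudo-Anosov, we take $a$ and $b$ affine
for the flat structure of $f$.
Then $a^k=b^k$ fixes both $x_\alpha$ and $x_\beta$, so these points coincide.
\end{proof}

Write $\tilde U$ for the common lifted piece, and $U$ for its image.
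Suppose that $U$ is an identity piece.
We show that here too we may assume $x_\alpha=x_\beta$.

Delete the strands outside the outer boundary of $U$,
and replace each inner hole of $U$ by one strand.
Then $\nu(\alpha)$ and $\nu(\beta)$ become periodic braids with equal $k$-th powers,
so these braids are conjugate.
If $x_\alpha$ is a cone point, the first braid has a pure strand.
If not, it is a nontrivial rotation about an unmarked point, and has no pure strand.
Hence $x_\alpha$ is a cone point if and only if $x_\beta$ is.

If neither is, join them by a path in $\tilde U$ avoiding the cone points.
Conjugate $b$ by the lift of an isotopy of $U$ pushing along the projection of this path.
This makes $x_\beta=x_\alpha$ without changing $\beta$.

If both are cone points, choose a braid supported in $U$
and a lift $\gamma$ of it with $\gamma x_\beta=x_\alpha$.
After composing with a deck transformation fixing $x_\alpha$, we have $\gamma\in G$.
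The commutator of $\gamma$ and $f$ is a deck transformation acting trivially
on $\tilde U$, so it is trivial.
We may therefore replace $\beta$ by $\gamma\beta\gamma^{-1}$.

In all cases we now have a common fixed point $x=x_\alpha=x_\beta$,
with image $\bar x\in U$.

\case{Case 1}{$x$ is a cone point.}
Each braid fixing $\bar x$ has exactly one lift in $G$ fixing $x$.
So the stabilizer of $x$ in $G$ is isomorphic to $B_{n,1}$.
It contains $\alpha$ and $\beta$, which are conjugate by Theorem~\ref{thm:LLroots}.

\case{Case 2}{$x$ is not a cone point.}
Represent $\nu(\alpha)$ and $\nu(\beta)$ by homeomorphisms of $D$
that agree with the chosen maps of $U$ outside small neighborhoods of its ends.
Choose a point above $x$ in the universal cover of $D_n$.
The lifts fixing this point define preimages
$\hat\alpha,\hat\beta\in B_{n+1,1}$ of $\alpha,\beta$.

The element $\hat\beta^{-k}\hat\alpha^k$ lies in $\ker\nu=\pi_1(D_n,\bar x)$.
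The $k$-th powers of the two homeomorphisms agree on a core of $U$ containing $\bar x$.
So this element centralizes the nonabelian subgroup $\pi_1(U\cap D_n,\bar x)$,
and is trivial.
Theorem~\ref{thm:LLroots} again gives a conjugator in $G$.
\end{proof}

\section{Monodromy of the centralizer of a periodic element}

We now study the families of curves over the sets $X^d$ for exceptional $W$.
As in the study of roots in~\cite{Gon03,BP09},
we rely on the cyclicity statement in \S\ref{sec:NT}(iii).

\subsection{Cyclic covers of the plane}

\begin{proposition}\label{prop:cyclic}
Let $(e,n)$ be $(3,4)$, $(3,5)$, $(4,3)$ or $(5,3)$.
Let $S$ be the curve $y^e=p(x)$, where $p$ is squarefree of degree $n$.
Let $\alpha$ and $\beta$ be mapping classes of $\CC$ with the roots of $p$ marked.
\begin{itemize}
\item[(i)] If $\alpha$ and $\beta$ have lifts that are conjugate in $\Mod(S)$,
then $\alpha^k$ and $\beta^k$ are conjugate for some $k\ge1$.
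\item[(ii)] Suppose that $\alpha$ and $\beta$ fix a root $q$.
Suppose also that their lifts are conjugate in $\Mod(S\setminus\{(q,0)\})$
by a class fixing both punctures.
Then the conjugator in {\rm(i)} can be chosen to fix $q$.
\end{itemize}
\end{proposition}

\begin{proof}
Passing to powers, assume that $\alpha$, $\beta$ and their lifts are normalized.
Let $g$ conjugate the lifts.
The \emph{weight} of a curve in $\CC$ is the number of roots it encloses.

Every piece of $\alpha$ or $\beta$ contains a root
or has a boundary curve of weight prime to $e$.
For $n=3$, every piece contains a root; for $e=3$, a counterexample would need six roots.
Hence every piece has connected preimage.
This preimage has negative Euler characteristic because $e\ge3$,
and a pseudo-Anosov map lifts to a pseudo-Anosov map on it.
By \S\ref{sec:NT}(ii), canonical reduction systems lift to canonical reduction systems.

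Thus $g$ induces an isomorphism from the tree of pieces of $\alpha$ to that of $\beta$,
both rooted at infinity.
The preimage of the disk bounded by a curve of weight $w$
has Euler characteristic $e-(e-1)w$, so this isomorphism preserves weights.
Each lift of that curve has degree $e/\gcd(e,w)$, so twist numbers are preserved too.
Corresponding identity pieces contain equally many roots.
Choose homeomorphisms between them that match the boundary curves as prescribed,
and that fix $q$ in case (ii).

Now let $U$ be a pseudo-Anosov piece of $\alpha$, with preimage $\hat U$.
Let $K$ be the finite group of orientation-preserving homeomorphisms of $\hat U$
that preserve both measured foliations,
each puncture of the ambient surface,
and the set of punctures facing each adjacent piece.
We claim that the deck group is the only subgroup of $K$ of order $e$.

If $U$ is the outermost piece or has a boundary curve of weight prime to $e$,
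then $K$ fixes a puncture and is cyclic.
Otherwise $e=3$, and $U$ is a disk containing three roots.
By the Euler--Poincar\'e formula, the foliations have one prong at the end of $U$,
hence one prong at each of the three ends above it.
So $K$ acts freely on these three ends, and has order three.
This proves the claim.

The affine representative of $g$ on $\hat U$ therefore conjugates
deck group to deck group.
It descends to a homeomorphism that preserves the marked roots,
fixes $q$ if $q\in U$ in case (ii), and conjugates the restrictions of $\alpha$ and $\beta$.
Glue all the chosen homeomorphisms into a class $h$.
By \S\ref{sec:NT}(i), $h\alpha h^{-1}=\beta$.
\end{proof}

\subsection{Three families of rank two}

If $W_d$ has rank two, then $X^d/\CC^*$ is a hyperbolic orbifold of finite area,
and $\pi_1(X^d)$ acts on its universal cover $\mathbb H^2$.
An element is \emph{hyperbolic} if it acts as a hyperbolic isometry.

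\begin{lemma}\label{lem:torus}
Let $Z=\pi_1(X(\mathbf E_8)^8)$, and let $\alpha,\beta\in Z$ with $\alpha$ hyperbolic.
If their monodromies are conjugate in $\Mod(S)$,
then $\alpha$ and $\beta$ are conjugate in $Z$ modulo its center.
\end{lemma}

\begin{proof}
The curves in question are $y^3+x^5+ax^2y+bx=0$.
With $u=-xy$ and $v=x^4$, the quotient by $(x,y)\mapsto(ix,-iy)$ is
$$
v^2-auv+bv=u^3.
$$
Both curves are smooth exactly when $b(a^3+27b)\ne0$.
The second is the normal form of an elliptic curve with an invariant differential
and a point $P=(0,0)$ of order three.
Hence $X(\mathbf E_8)^8\cong\GL_2^+(\RR)/\Gamma_1(3)$,
and $Z$ is a central extension of $\Gamma_1(3)$.
The monodromy of an element of $Z$ is a lift of the corresponding linear map of the torus,
through a fourfold cover branched at $P$ and at the origin of the torus.
It is pseudo-Anosov exactly for hyperbolic elements.

By \S\ref{sec:NT}(iii), a class conjugating the two monodromies is affine.
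Since $S$ has only one puncture, the finite symmetry groups of the two
pairs of foliations are cyclic.
So this class normalizes the deck group.
It descends to an affine map of the torus fixing the origin and $P$,
that is, to an element of $\Gamma_1(3)$.
\end{proof}

The Dickson polynomials are defined by $D_m(u+a/u,a)=u^m+(a/u)^m$. Thus
$$
D_2(y,b)=y^2-2b,\qquad D_3(y,b)=y^3-3by,\qquad D_5(x,a)=x^5-5ax^3+5a^2x.
$$
For $m=2,3$, let $Y_m$ be the set of $(a,b)$ for which the curve
$D_5(x,a)+D_m(y,b)=0$ is smooth.

The group $\mathbf H_4$ embeds in $\mathbf E_8$ and acts as a reflection group
on a four-dimensional subspace.
The $120$ mirrors of $\mathbf E_8$ cut out on this subspace exactly
the mirrors of $\mathbf H_4$~\cite{Shc88}.
We obtain a $\CC^*$-equivariant map $\iota:X(\mathbf H_4)\to X(\mathbf E_8)$.

\begin{lemma}\label{lem:H4}
Where the quadratic invariant of $\mathbf H_4$ vanishes,
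the family pulled back by $\iota$ is
$$
D_5(x,a)+D_3(y,b)+t=0,
$$
where $a,b,t$ are nonzero multiples of the basic invariants of degrees $12,20,30$.
Consequently,
$$
X(\mathbf H_4)^4\cong Y_3,\qquad X(\mathbf H_4)^6\cong Y_2,\qquad
X(\mathbf H_4)^{10}\cong X(\mathbf E_8)^{10}.
$$
\end{lemma}

\begin{proof}
Let $u_{12},u_{20},u_{30}$ be these invariants.
By homogeneity, the family has the form
$$
y^3+x^5+c_1u_{12}x^3+c_2u_{12}^2x+c_3u_{20}y+c_4u_{30}=0.
$$
Only the origin maps to the origin, so $c_3c_4\ne0$.
Put $q=x^5+c_1x^3+c_2x$, and consider the plane $u_{20}=0$.
Its reflection group is $G_{20}$, whose $20$ mirrors form one orbit.
So the discriminant meets the line $u_{12}=1$ in a set of the form $\{\pm u_{30}\}$,
and the critical values of $q$ are $\pm v$ for some $v$.

Each mirror of $G_{20}$ lies in $120/20=6$ mirrors of $\mathbf E_8$.
A simple critical point of $q$ gives a singularity of type $\mathbf A_2$,
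which accounts for three mirrors.
A multiple one gives $\mathbf D_4$, $\mathbf E_6$ or $\mathbf E_8$,
which would account for at least twelve.
By \S\ref{sec:sing}, each critical value is therefore taken
at exactly two critical points, both simple.
In particular $v\ne0$.
As $q$ is odd, it follows that
$$
25(q^2-v^2)=(x^2-4a_0)\,q'^{\,2}
$$
for some $a_0$.
Differentiating gives $25q=xq'+(x^2-4a_0)q''$,
whence $c_1=-5a_0$ and $c_2=5a_0^2$.
Finally, $a_0\ne0$ because $q\neq x^5$.
The three fixed sets are given by $t=0$, $b=0$ and $a=0$, respectively.
\end{proof}

The families $Y_m$ are Teichm\"uller curves of the kind found by
W.~Veech and C.~Ward (see~\cite{BM10}).
We check the property we need by a known argument with dihedral covers
(compare~\cite{EMMW20}).

\begin{lemma}\label{lem:veech}
Let $Z=\pi_1(Y_m)$ with $m=2$ or $3$, and let $\alpha,\beta\in Z$ with $\alpha$ hyperbolic.
If their monodromies are conjugate in the mapping class group of the fiber,
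then $\alpha$ and $\beta$ are conjugate in $Z$ modulo its center.
\end{lemma}

\begin{proof}
Let $X_3=X(\mathbf E_8)$, and let $X_2=X(\mathbf A_4)$ be the space of smooth curves
$y^2+x^5+t_1x^3+t_2x^2+t_3x+t_4=0$.
Then $Y_m$ is a closed connected complex surface in $X_m$.
A curve $F=0$ in $X_m$ has genus $g=2m-2$,
and the form $\lambda=dx/F_y$ has a single zero, at infinity.

The space $X_m$ parametrizes pointed curves with Weierstrass semigroup
$\langle m,5\rangle$ and a nonzero tangent vector at the marked point~\cite{Pin74}.
The curves with their forms $\lambda$ fill the stratum $\mathcal H(2)$ for $m=2$,
and the component $\mathcal H^{\rm even}(6)$ for $m=3$~\cite{Gia24}.
Given $\lambda$, the tangent vector amounts to a choice of one of the
$2g-1$ outgoing horizontal prongs at its zero.
Hence the universal cover $\mathcal G$ of $\GL_2^+(\RR)$ acts on $X_m$,
linearly in the local coordinates given by the periods of $\lambda$.

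We show that $Y_m$ is an orbit.
For $a\ne0$, the substitution $x=u+a/u$ gives the double cover
$$
u^5+(a/u)^5+D_m(y,b)=0,
$$
which has the automorphism $R:u\mapsto e^{2\pi i/5}u$.
The operator $R^*+(R^*)^{-1}$ commutes with the deck involution $u\mapsto a/u$.
It thus acts on the rational first cohomology of the original completed curve.
Since $dx=(u-a/u)\,du/u$, it multiplies $\lambda$ by $2\cos(2\pi/5)$.

Let $\kappa$ be the involution $(x,y)\mapsto(x,-y)$ for $m=2$,
and $(x,y)\mapsto(-x,-y)$ for $m=3$.
It commutes with this operator and negates $\lambda$.
Its quotient has genus $0$ or $2$, respectively,
so its $(-1)$-eigenspace in cohomology has dimension four.
As $2\cos(2\pi/5)$ is irrational, the corresponding real eigenspace
of the operator in this space has dimension at most two.
It is therefore spanned by the real and imaginary parts of $\lambda$.

This real plane is locally constant on the dense open subset of $Y_m$
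where the double covers form a smooth family.
So $Y_m$ is tangent to the $\mathcal G$-orbits on that subset, and hence everywhere.
Being closed, connected and of real dimension four, it is a single orbit.

Thus $Z$ is the stabilizer in $\mathcal G$ of a point of $Y_m$,
and its monodromy consists of the corresponding affine automorphisms.
The kernel of the monodromy has trivial derivative, so it is central.
Every orientation-preserving affine automorphism occurs.
Indeed, the lifts of its derivative to $\mathcal G$ differ by rotations
through multiples of $2\pi$, and these permute the outgoing prongs transitively.
The pseudo-Anosov monodromies are those of the hyperbolic elements.
A class conjugating two of them is affine by \S\ref{sec:NT}(iii),
so it comes from $Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We treat the infinite series first, then the exceptional groups.
Among the latter, the cyclic covers come first,
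because one of the $\mathbf H_4$ cases depends on them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\omega$ is not central.
By~\eqref{eq:cent}, we must show that $Z=\pi_1(X^d)$ is conjugacy stable,
where $d=c\cdot r(\omega)$.
If $\dim X^d=1$, then $Z$ is infinite cyclic and $\ell$ is injective on it,
so the assertion holds.
This covers all $W$ of rank two.
The case $G(1,1,n)$ is Theorem~\ref{thm:LL}.

\case{Case 1}{$W=G(m,e,n)$ with $m\ge2$ and $n\ge3$.}
Put $j=d/\gcd(d,m)$.
In the coordinates~\eqref{eq:X}, the set $X^d$ is given either by
$p=q(x^j)$ and $y^e=q(0)$ with $j\ge2$, or by $p=xq(x^j)$ and $y=0$.
In both cases, $q$ ranges over the monic squarefree polynomials
of some degree $s$ with $q(0)\ne0$.
So $Z$ is $B^{(e)}_{s+1}$ or $B_{s+1,1}$, and has unique roots up to conjugacy.

The other hypotheses of Lemma~\ref{lem:reduce} follow from
Theorem~\ref{thm:LLroots} if $m>e$,
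and from Theorem~\ref{thm:roots} and Corollary~\ref{cor:power} if $m=e$.
This settles the infinite series.

\medskip

The statement depends only on the abstract group $B(W)$.
It therefore also holds for $G_{25}$, $G_{26}$ and $G_{32}$,
whose braid groups are $B_4$, $B_{4,1}$ and $B_5$~\cite{BMR98}.
By the tables of degrees and codegrees~\cite{LT09},
the remaining pairs with $\dim X^d\ge2$ are as follows.
$$
\begin{array}{c|l|l}
W&\text{degrees}&d\ (W_d)\\\hline
\mathbf E_6&2,5,6,8,9,12&2\,(\mathbf F_4),\ 3\,(G_{25}),\ 4\,(G_8),\ 6\,(G_5)\\
\mathbf E_7&2,6,8,10,12,14,18&6\,(G_{26})\\
\mathbf E_8&2,8,12,14,18,20,24,30&4\,(G_{31}),\ 6\,(G_{32}),\ 8\,(G_9),\
 10\,(G_{16}),\ 12\,(G_{10})\\
\mathbf F_4&2,6,8,12&4\,(G_8),\ 6\,(G_5)\\
\mathbf H_4&2,12,20,30&4\,(G_{22}),\ 6\,(G_{20}),\ 10\,(G_{16})\\
G_{31}&8,12,20,24&8\,(G_9),\ 12\,(G_{10})\\
G_{33}&4,6,10,12,18&6\,(G_{26})
\end{array}
$$
The hypothesis excludes $(W,d)=(\mathbf E_6,2)$, $(\mathbf E_8,4)$ and $(G_{33},6)$.
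From now on, $\alpha,\beta\in Z$ are conjugate in $B(W)$.

\case{Case 2}{$(\mathbf E_6,3)$, $(\mathbf E_6,4)$, $(\mathbf E_8,6)$,
$(\mathbf E_8,10)$ and $(\mathbf E_7,6)$.}
The curves over $X^d$ are obtained by keeping the parameters of weight divisible by $d$.
In the first four cases they are
$$
y^3+p_4(x)=0,\qquad x^4+p_3(y)=0,\qquad y^3+p_5(x)=0,\qquad x^5+p_3(y)=0.
$$
Here $p_n$ is any monic squarefree polynomial of degree $n$ whose roots sum to zero.
Thus $Z=B_n$, and the monodromy of a braid is a lift of its mapping class on the plane.
Proposition~\ref{prop:cyclic}(i) and Lemma~\ref{lem:length} apply.

For $(\mathbf E_7,6)$, the curves are $x^3y+p(y)=0$,
where $p$ is a monic squarefree cubic with $p(0)\ne0$.
So $Z=B_{4,1}$.
Modulo its center, this is the mapping class group of the sphere
with three marked points and the two further fixed points $0$ and $\infty$.
With $s=1/y$, the equation becomes
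$$
(sx)^3=-s\cdot s^3p(1/s).
$$
This is a cover with $(e,n)=(3,4)$, punctured above the root $s=0$.
Proposition~\ref{prop:cyclic}(ii) and Lemma~\ref{lem:length} apply.

\case{Case 3}{$(\mathbf E_8,8)$, $(\mathbf H_4,4)$ and $(\mathbf H_4,6)$.}
Here $W_d$ has rank two, so $Z$ has unique roots up to conjugacy~\cite{Gar24}.

Suppose first that one of $\alpha,\beta$ is hyperbolic.
Their images in $A(\mathbf E_8)$ are conjugate, hence so are their monodromies.
For $(\mathbf E_8,8)$, apply Lemma~\ref{lem:torus}.
For $(\mathbf H_4,4)$, apply Lemmas~\ref{lem:H4} and~\ref{lem:veech} with $m=3$.
For $(\mathbf H_4,6)$, Case~2 shows that their images in
$\pi_1(X(\mathbf E_8)^6)=B_5$ are conjugate.
Their monodromies on the curves $y^2+p_5(x)=0$ are then conjugate,
and Lemma~\ref{lem:veech} applies with $m=2$.
In each case, Lemma~\ref{lem:length} completes the argument.

Suppose now that neither is hyperbolic.
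For a mirror $L$ of $W_d$, let $s_L\in\pi_1(E\cap V^{\rm reg})$ be a meridian of $L$.
After taking powers and conjugating in $Z$, we have
$$
\alpha=s_L^{\,i}\tau^j,\qquad \beta=s_{L'}^{\,i'}\tau^{j'}.
$$
Let $n_L$ be the number of mirrors of $W$ containing $L$.
It is less than half their total number, since the orbit of $L$ has at least six elements.
The linking number of $\alpha$ is $i+j$ with these $n_L$ mirrors,
and $j$ with all the others.
Conjugation in $B(W)$ only permutes linking numbers.
Hence $j=j'$ and $i=i'$, and $n_L=n_{L'}$ if $i\ne0$.

It remains to see that $n_L$ determines the $W_d$-orbit of $L$,
and so the conjugacy class of $s_L$ in $Z$.
The groups $G_{20}$ and $G_{22}$ have one orbit of mirrors.
The group $G_9$ has two orbits, with $18$ mirrors in all.
The numbers $n_L$ sum to $120$, which is not divisible by $18$,
so they differ on the two orbits.

\case{Case 4}{The remaining pairs.}
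For $(\mathbf E_6,6)$ and $(\mathbf E_8,12)$, the group $Z$ is the centralizer
of a periodic element of $\pi_1(X^{d/2})$, which is $B_4$ or $B_5$.
Combine Theorem~\ref{thm:LL} with Case~2.

Since $X(\mathbf F_4)=X(\mathbf E_6)^2$ and $X(G_{31})=X(\mathbf E_8)^4$,
the pairs with $W=\mathbf F_4$ or $G_{31}$ give inclusions
$Z\subset B(W)\subset A(\mathbf E_6)$ or $Z\subset B(W)\subset A(\mathbf E_8)$.
We have already shown that $Z$ is conjugacy stable in the largest group,
so it is conjugacy stable in $B(W)$.

Finally, for $(\mathbf H_4,10)$, Lemma~\ref{lem:H4} shows that $\iota$ maps $Z$
isomorphically onto $\pi_1(X(\mathbf E_8)^{10})$.
This subgroup is conjugacy stable in $A(\mathbf E_8)$ by Case~2,
so $\alpha$ and $\beta$ are conjugate in $Z$.
\end{proof}

\end{document}
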